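\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,bm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ass}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bmag}{\mathbf{m}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\RS}{\textup{\textsf{RS}}}
\newcommand{\cube}{\{-1,+1\}^N}
\DeclareMathOperator{\Th}{th}
\DeclareMathOperator{\Ch}{ch}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of the Gardner formula]{A short proof of the Gardner formula\\ for Ising perceptron models at small densities}
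\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bolthausen, Nakajima, Sun, and Xu proved the replica symmetric formula for the free energy of the Ising perceptron at small densities, for bounded activation functions $U$ that may vanish and that obey a variance condition. We give a short and elementary proof of their theorem. It needs no variance condition: it applies to every measurable $U:\R\to[0,1]$ with gaussian mean $p>0$, at all densities $\alpha\le10^{-11}p^5$, a range that contains theirs. We exchange the patterns for a gaussian external field, and control the overlap along the way by the quadratic replica coupling of Guerra and Toninelli. Neither approximate message passing nor a cavity step in the spins is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{Overview}
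Let $\bg^1,\bg^2,\ldots$ be independent standard gaussian vectors in $\R^N$, called \textbf{patterns}. The \textbf{Ising perceptron} with $M$ patterns and \textbf{activation function} $U$ has partition function
\begin{equation}\label{e:Z}
\bZ(U)\equiv\sum_{J\in\cube}\prod_{a\le M}U\bigg(\frac{(\bg^a,J)}{N^{1/2}}\bigg)\,.
\end{equation}
For example, if $U(x)=\mathbf 1\{x\ge\kappa\}$ then $\bZ(U)$ counts the points of the cube that lie in $M$ random half-spaces. We are interested in $N^{-1}\log\bZ(U)$ when $N\to\infty$ and $M/N\to\alpha$. Throughout, $\xi$ and $Z$ are independent standard gaussian variables, and the following is in force.

\begin{ass}\label{a:U}
The function $U:\R\to[0,1]$ is measurable, and $p\equiv p(U)\equiv\E U(\xi)$ is positive.
\end{ass}

For $0\le\rho<1$ define the smooth functions
\[
Y_\rho(x)\equiv\E U\Big(x+(1-\rho)^{1/2}\xi\Big)\,,\qquad
L_\rho\equiv\log Y_\rho\,,\qquad F_\rho\equiv(L_\rho)'\,.
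\]
With $\Th$ and $\Ch$ the hyperbolic tangent and cosine, let
\[
\ell(\rho)\equiv\E L_\rho(\rho^{1/2}Z)\,,\qquad
\bar r(\rho)\equiv\E\big[F_\rho(\rho^{1/2}Z)^2\big]\,,\qquad
\bar q(\psi)\equiv\E\big[\Th(\psi^{1/2}Z)^2\big]\,.
\]
Our results hold for densities up to
\begin{equation}\label{e:alpha0}
\alpha_0(U)\equiv10^{-11}p^5\,.
\end{equation}

\begin{ppn}[proved in Section~\ref{s:technical}]\label{p:fp}
For $0\le\alpha\le\alpha_0(U)$, the equations
\begin{equation}\label{e:fp}
q=\bar q(\psi)\,,\qquad\psi=\alpha\bar r(q)
\end{equation}
have exactly one solution in $[0,1/25]\times[0,\infty)$. It satisfies $q\le\psi\le10^{-7}$, and the \textbf{replica symmetric formula}
\begin{equation}\label{e:rs}
\RS(\alpha;U)\equiv-\frac{\psi(1-q)}2+\E\log2\Ch(\psi^{1/2}Z)+\alpha\ell(q)
\end{equation}
satisfies $\RS(\alpha;U)\ge\log2-10^{-6}$.
\end{ppn}

\begin{thm}[\textbf{main theorem}]\label{t:main}
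Let $U$ satisfy Assumption~\ref{a:U}, and let $M/N\to\alpha$ with $0\le\alpha\le\alpha_0(U)$. Then
\[
\frac1N\log\bZ(U)\longrightarrow\RS(\alpha;U)\qquad\text{in probability.}
\]
\end{thm}

\begin{rmk}\label{r:compare}
Theorem~\ref{t:main} contains the main theorem of Bolthausen, Nakajima, Sun, and Xu \cite[Thm.~1.2]{BNSX}, including its explicit range of densities. (We use the numbering of the November 2021 preprint.)
\begin{enumerate}
\item They assume that $\E[\xi U(\xi)]\ne0$, which implies $p>0$. They also assume a uniform bound on the variances of the measures with density proportional to $U(x+cz)e^{-z^2/2}$. We use neither hypothesis.
\item Their range is $\alpha\le\alpha'(U)=[e^{16}c_1C_1(U)^6(K_2)'(U)^4]^{-1}$. Here $c_1\ge1$ and $(K_2)'(U)\ge1$, while the constant $C_1(U)$, defined in the proof of \cite[Lem.~3.3]{BNSX}, is at least $\max\{10,5/p\}$. Hence
\[
\alpha'(U)\le\frac{p^5}{e^{16}\cdot10\cdot5^5}<\alpha_0(U)\,.
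\]
\end{enumerate}
The constants in \eqref{e:alpha0} are not optimized. We keep track of them only for this comparison.
\end{rmk}

\subsection{Background and related work}

\subsubsection{Predictions from physics}
The formula \eqref{e:rs} comes from the replica computations of Gardner and Derrida \cite{GD} and of Krauth and M\'ezard \cite{KM}, and from the cavity computation of M\'ezard \cite{Mez}. For rigorous work on the storage capacity predicted in \cite{KM}, see \cite{DS,Hua,Shm}.

\subsubsection{Rigorous results on the free energy}
Talagrand proved \eqref{e:rs} at small densities when $u\equiv\log U$ is bounded (\cite{Tal00,Tal02} and \cite[Ch.~2]{TalI}), and for half-spaces \cite[Ch.~9]{TalII}. His proofs use the cavity method in both the spins and the patterns. The proof in \cite{BNSX}, the only one we know for general unbounded $u$, computes two moments of $\bZ$ conditionally on an approximate message passing iteration. It relies on state evolution, a local central limit theorem, Hessian estimates in a growing number of variables, and concentration bounds for both a truncated and a smoothed model. None of these is needed here.

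More recently, a variational formula valid at every density was obtained for bounded $u$ in \cite{OAI}; see \cite{CM} for an account of related results. The proof in \cite{OAI} uses ultrametricity and probability cascades, and its statement does not cover activations that vanish on a set of positive measure.

\subsubsection{Sources of the ideas used here}
Guerra and Toninelli \cite{GT} introduced the \textbf{quadratic replica coupling} for the Sherrington--Kirkpatrick (SK) model, and Section~\ref{s:interp} follows their scheme. A close relative is Lata{\l}a's argument (see \cite[\S1.4]{TalI} and \cite{KN}), in which H\"older's inequality bounds the overlaps of uncoupled replicas by the overlap of the coupled pair. Our Lemma~\ref{l:decouple} serves the same purpose. Interpolating in a Poisson number of constraints is standard for diluted models \cite{FL}, and is combined with gaussian external fields for the perceptron in \cite{OAI}. The approximation behind Section~\ref{s:one} is the usual cavity prediction \cite{Mez}, that a new pattern sees a gaussian field centered at its product with the mean spin.

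In Section~\ref{s:unbdd}, the truncated logarithm and the use of sampled replicas to estimate the cost of one constraint are due to Talagrand \cite[Chs.~8--9]{TalII}; see also \cite{NS}. Exposing these replicas one by one, and comparing two activations one pattern at a time, are ideas from \cite[\S7]{BNSX}. We give shorter versions of these arguments.

What we believe to be new is that the quadratic coupling can be made to work for the perceptron, on a range of densities that does not depend on a lower bound for $U$.

\subsection{Interpolation and quadratic coupling}
Most of the paper concerns the following special case.

\begin{thm}[bounded case; proved in Section~\ref{s:interp}]\label{t:soft}
Theorem~\ref{t:main} holds if $U\ge\epsilon$ for some $\epsilon>0$.
\end{thm}

To prove it, we start from independent spins in a gaussian field of variance $\psi$, and add patterns while turning off the field. Let $R$ be the overlap of two replicas. The rate of the exchange is chosen so that the terms linear in $R-q$ cancel. The free energy then grows at the rate predicted by \eqref{e:rs}, up to an error of the order of the mean of $(R-q)^2$. To bound this error we follow the free energy of two replicas coupled by $\exp\{\lambda N(R-q)^2\}$, letting $\lambda$ decrease along the way. Two observations make this work.
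\begin{itemize}
\item The derivative of the coupled free energy also involves overlaps between independent copies of the coupled pair. In the SK model these terms have a favorable sign. Here we bound them by the overlap within the pair, using a one-line entropy inequality (Lemma~\ref{l:decouple}).
\item For the coupled pair we only need an \emph{upper} bound on the effect of a new pattern. This follows from $\log T\le T-1$, with a constant free of $\epsilon$, and it alone determines how fast $\lambda$ must decrease. The \emph{lower} bound, needed for a single replica, has a constant of order $1/\epsilon$. But that constant only enters Gronwall's inequality, so it places no restriction on $\alpha$.
\end{itemize}

\subsection{Approximation results for the unbounded case}
For general $U$ and $0<\epsilon<1$, let
\[
U_\epsilon\equiv\epsilon+(1-\epsilon)U\,.
\]
Since $U_\epsilon\ge U$ we have $\alpha_0(U_\epsilon)\ge\alpha_0(U)$, so Theorem~\ref{t:soft} applies to all the $U_\epsilon$ on the same range of densities. Fix $\tau\equiv1/800$, and write $\log_{N\tau}x\equiv\max\{-N\tau,\log x\}$. The next two statements let us send $\epsilon$ to zero.

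\begin{ppn}[proved in Section~\ref{s:technical}]\label{p:cont}
If $0\le\alpha\le\alpha_0(U)$, then $\RS(\alpha;U_\epsilon)\to\RS(\alpha;U)$ as $\epsilon\downarrow0$.
\end{ppn}

\begin{ppn}[proved in Section~\ref{s:unbdd}]\label{p:compare}
There is a constant $C$, depending only on $p$, such that for $M\le N$ and $N\tau\ge1$,
\[
\frac1N\E\bigg|\log_{N\tau}\frac{\bZ(U_\epsilon)}{2^N}-\log_{N\tau}\frac{\bZ(U)}{2^N}\bigg|
\le C\bigg(\epsilon+\frac1{N^3}\bigg)\,.
\]
\end{ppn}

\subsection*{Organization}
\begin{itemize}
\item Section~\ref{s:technical} contains one-dimensional estimates, and the proofs of Propositions~\ref{p:fp} and \ref{p:cont}.
\item Section~\ref{s:one} computes the effect of one new pattern on an arbitrary measure.
\item Section~\ref{s:interp} carries out the interpolation and proves Theorem~\ref{t:soft}.
\item Section~\ref{s:unbdd} proves Proposition~\ref{p:compare} and then Theorem~\ref{t:main}.
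\end{itemize}

\section{Technical estimates}\label{s:technical}

In \S\ref{ss:prelim} we bound $Y_\rho$, $\ell$, and $\bar r$, and in \S\ref{ss:fp} we treat the equations \eqref{e:fp}. We fix the constants
\[
A\equiv10^4p^{-5}\,,\qquad B\equiv10^9p^{-5}\,,
\]
so that $\alpha A\le10^{-7}$ and $\alpha B\le1/100$ when $\alpha\le\alpha_0(U)$. We will use the following standard consequence of gaussian integration by parts (see \cite[\S1.3]{TalI}). If $S(t)$ is a centered gaussian vector with covariance $\Sigma+t\Delta$, possibly degenerate, and $f$ is smooth with bounded second derivatives, then
\begin{equation}\label{e:ibp}
\frac d{dt}\E f(S(t))=\frac12\sum_{i,j}\Delta_{ij}\,\E\,\partial_i\partial_jf(S(t))\,.
\end{equation}

\subsection{Preliminary bounds}\label{ss:prelim}

\begin{lem}\label{l:Y}
For $0\le\rho\le1/25$, $x\in\R$, and $1\le k\le4$,
\begin{equation}\label{e:Y.pointwise}
|Y_\rho^{(k)}(x)|\le6Y_\rho(x)^{1/2}\,,\qquad
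Y_\rho(x)^{-4}\le2p^{-5}\exp(25x^2/2)\,.
\end{equation}
Moreover,
\begin{equation}\label{e:Y.moments}
\E\big[Y_\rho(\rho^{1/2}Z)^{-2}\big]\le2p^{-5}\quad\text{if }\rho\le\frac1{25}\,,\qquad
\E\big[Y_\rho(\rho^{1/2}Z)^{-8}\big]\le6p^{-10}\quad\text{if }\rho\le\frac1{100}\,.
\end{equation}
\end{lem}

\begin{proof}
Let $c=(1-\rho)^{1/2}$. Differentiating the gaussian kernel gives $Y_\rho^{(k)}(x)=c^{-k}\E[H_k(\xi)U(x+c\xi)]$, where the Hermite polynomial $H_k$ has $\E H_k(\xi)^2=k!$. The first bound follows from the Cauchy--Schwarz inequality, since $U^2\le U$ and $24^{1/2}c^{-4}\le6$.

Let $\varphi$ be the density of $\xi$, and $\chi$ the density of $x+c\xi$. H\"older's inequality under $\chi$, together with $U^{5/4}\le U$, gives
\[
p^5=\bigg(\int U\frac\varphi\chi\,\chi\bigg)^5
\le Y_\rho(x)^4\int\frac{\varphi^5}{\chi^4}
=Y_\rho(x)^4\,\frac{c^5}{(1-5\rho)^{1/2}}\exp\bigg(\frac{10x^2}{1-5\rho}\bigg)\,.
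\]
This implies the second bound. Both parts of \eqref{e:Y.moments} then follow from $\E\exp(Z^2/4)=2^{1/2}$.
\end{proof}

\begin{lem}\label{l:ell}
On $[0,1/25]$ we have $\ell'=-\bar r/2$ and $\max\{|\ell|,\bar r,|\bar r'|\}\le A$.
\end{lem}

\begin{proof}
Drop the subscript $\rho$. The heat equation $\partial_\rho Y=-Y''/2$ gives
\[
\partial_\rho L=-\frac{F'+F^2}2\,,\qquad\partial_\rho F=-\frac{F''}2-FF'\,.
\]
For $\phi=L$ or $\phi=F^2$, the derivative of $\E\phi(\rho^{1/2}Z)$ in $\rho$ is $\E[(\partial_\rho\phi+\phi''/2)(\rho^{1/2}Z)]$. The differentiation is justified because, by \eqref{e:Y.pointwise}, the functions $\phi,\phi',\phi'',\partial_\rho\phi$ are all $O(Y^{-2})=O(\exp(25x^2/4))$. We obtain
\[
\ell'=-\frac12\E[F^2]\,,\qquad\bar r'=\E\big[(F')^2-2F^2F'\big]\,.
\]
By \eqref{e:Y.pointwise} and $Y\le1$ we have $|L|\le Y^{-1}$, $F^2\le36Y^{-1}$, and $|F'|=|Y''/Y-F^2|\le42Y^{-1}$. So each of $|\ell|$, $\bar r$, $|\bar r'|$ is at most $(42^2+72\cdot42)\,\E[Y^{-2}]$, which is at most $A$ by \eqref{e:Y.moments}.
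\end{proof}

\subsection{The replica symmetric solution}\label{ss:fp}

\begin{proof}[Proof of Proposition~\ref{p:fp}]
We have $\bar q(0)=0$. By \eqref{e:ibp}, $\bar q'(\psi)=\E[(1-T^2)(1-3T^2)]$ with $T=\Th(\psi^{1/2}Z)$, so $\bar q$ is $1$-Lipschitz. By Lemma~\ref{l:ell}, the function $\alpha\bar r$ is bounded by $10^{-7}$ and is $10^{-7}$-Lipschitz on $[0,1/25]$. Hence $\rho\mapsto\bar q(\alpha\bar r(\rho))$ is a contraction of this interval, and its fixed point has $q\le\psi\le10^{-7}$. Finally, $\RS(\alpha;U)-\log2\ge-\psi/2-\alpha A\ge-10^{-6}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cont}]
Mark the quantities associated with $U_\epsilon$ by a subscript $\epsilon$. Passing from $U$ to $U_\epsilon$ replaces $Y_q$ by $\epsilon+(1-\epsilon)Y_q$, which does not increase $|L_q|$ or $|F_q|$. So $\ell_\epsilon(q)\to\ell(q)$ and $\bar r_\epsilon(q)\to\bar r(q)$ by dominated convergence. Since $p(U_\epsilon)\ge p$, the functions $\ell_\epsilon$ and $\bar r_\epsilon$ are $A$-Lipschitz on $[0,1/25]$. In particular
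\[
|q_\epsilon-q|\le|\psi_\epsilon-\psi|\le10^{-7}|q_\epsilon-q|+\alpha|\bar r_\epsilon(q)-\bar r(q)|\,.
\]
Thus $(q_\epsilon,\psi_\epsilon)\to(q,\psi)$ and $\ell_\epsilon(q_\epsilon)\to\ell(q)$, so every term of \eqref{e:rs} converges.
\end{proof}

\section{Adding one pattern}\label{s:one}

In this section and the next we assume $U\ge\epsilon>0$ and $\alpha\le\alpha_0(U)$. We take $(q,\psi)$ from Proposition~\ref{p:fp}, and abbreviate $r\equiv\bar r(q)$. For a standard gaussian vector $\bg$ and a unit vector $\sigma$, let
\[
\Theta(\sigma)\equiv U\big((\bg,\sigma)\big)\,.
\]
We write $\mu(f)$ for $\int f\,d\mu$. If $\mu$ has mean $\bmag$ and its overlaps are concentrated, one expects $\mu(\Theta)$ to be close to $Y_\rho((\bg,\bmag))$ with $\rho=\|\bmag\|^2$. In \S\ref{ss:kernel} we expand the kernel that gives the first two moments of the ratio of these quantities. In \S\ref{ss:increments} we deduce the bounds needed for the interpolation.

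\subsection{Expansion of a gaussian kernel}\label{ss:kernel}

\begin{lem}\label{l:kernel}
Let $\sigma,\sigma'$ be unit vectors, and $\bmag$ a vector with $\rho\equiv\|\bmag\|^2\le1/100$, in a euclidean space of any finite dimension. Put
\begin{equation}\label{e:xyz}
x\equiv(\sigma,\bmag)-\rho\,,\qquad y\equiv(\sigma',\bmag)-\rho\,,\qquad z\equiv(\sigma,\sigma')-\rho\,.
\end{equation}
Then the quantity $\cK(\sigma,\sigma')\equiv\E[\Theta(\sigma)\Theta(\sigma')/Y_\rho((\bg,\bmag))^2]$ satisfies
\begin{equation}\label{e:kernel}
\Big|\cK(\sigma,\sigma')-1-\bar r(\rho)(z-2x-2y)\Big|\le B(x^2+y^2+z^2)\,.
\end{equation}
\end{lem}

\begin{proof}
If $|(\sigma,\sigma')|>1/2$, the left side is at most $3A$ by \eqref{e:Y.moments} and Lemma~\ref{l:ell}, while the right side is at least $B/5$. So assume $|(\sigma,\sigma')|\le1/2$. Both sides of \eqref{e:kernel} are continuous under almost everywhere convergence of functions $U$ with values in $[\epsilon,1]$. By mollifying, we may therefore assume that $U$ is smooth with bounded derivatives.

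Write $Y\equiv Y_\rho$, $w\equiv Y^{-2}$, and $f(s_0,s_1,s_2)\equiv w(s_0)U(s_1)U(s_2)$. For $0\le t\le1$ let $S=(S_0,S_1,S_2)$ be a centered gaussian vector with variances $\rho,1,1$ and
\[
\Cov(S_0,S_1)=\rho+tx\,,\qquad\Cov(S_0,S_2)=\rho+ty\,,\qquad\Cov(S_1,S_2)=\rho+tz\,.
\]
At $t=1$ this is the law of $((\bg,\bmag),(\bg,\sigma),(\bg,\sigma'))$. At $t=0$, the variables $S_1,S_2$ are obtained from $S_0$ by adding independent gaussians of variance $1-\rho$. The covariance matrices in between are convex combinations of these two. Let $k(t)\equiv\E f(S)$. By \eqref{e:ibp},
\[
k'(t)=\E\,\mathcal Df(S)\,,\qquad k''(t)=\E\,\mathcal D^2f(S)\,,\qquad
\mathcal D\equiv x\,\partial_0\partial_1+y\,\partial_0\partial_2+z\,\partial_1\partial_2\,.
\]
We have $k(1)=\cK(\sigma,\sigma')$. At $t=0$, conditioning on $S_0$ gives $k(0)=\E[wY^2]=1$ and
\[
k'(0)=(x+y)\,\E[w'Y'Y]+z\,\E[w(Y')^2]=\bar r(\rho)(z-2x-2y)\,.
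\]
Since $(|x|+|y|+|z|)^2\le3(x^2+y^2+z^2)$, Taylor's theorem reduces \eqref{e:kernel} to the bound
\begin{equation}\label{e:fourth}
\big|\E\,\partial_{i_1}\partial_{i_2}\partial_{i_3}\partial_{i_4}f(S)\big|\le2\cdot10^8p^{-5}
\qquad\text{for all $t\in[0,1]$ and $i_1,\ldots,i_4\in\{0,1,2\}$.}
\end{equation}

We prove \eqref{e:fourth} by integrating by parts all the derivatives that fall on $U$. Realize $S_i=(\bg,\bv_i)$ for suitable vectors $\bv_i$. Let $\be_1,\be_2$ be the basis dual to $\bv_1,\bv_2$ in their span. Since $|(\bv_1,\bv_2)|\le1/2$, we have $\|\be_i\|^2\le4/3$. Differentiation in $\bg$ in the direction $\be_i$ acts on functions of $S$ as $D_i\equiv\partial_i+b_i\partial_0$, where $b_i=(\be_i,\bv_0)\in[-1,1]$. Substituting $\partial_i=D_i-b_i\partial_0$ for $i=1,2$ turns the derivative in \eqref{e:fourth} into a sum of at most $16$ terms $D_{j_1}\cdots D_{j_n}\partial_0^{4-n}f$, with coefficients in $[-1,1]$. After $n$ integrations by parts,
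\[
\E\big[D_{j_1}\cdots D_{j_n}\partial_0^{4-n}f(S)\big]=\E\big[H\,w^{(4-n)}(S_0)U(S_1)U(S_2)\big]\,,
\]
where $H$ is the Wick product of $(\bg,\be_{j_1}),\ldots,(\bg,\be_{j_n})$. Its second moment is the permanent of the Gram matrix of these $n\le4$ vectors, so $\E H^2\le4!\,(4/3)^4\le81$.

By the product rule, each of $w,w',\ldots,w^{(4)}$ is a sum of at most $2\cdot4\cdot6\cdot8=384$ terms, counted with multiplicity, of the form $\pm Y^{-2-j}Y^{(k_1)}\cdots Y^{(k_j)}$ with $j\le4$ and $1\le k_i\le4$. By \eqref{e:Y.pointwise} each such term is at most $6^4Y^{-4}$ in absolute value. The Cauchy--Schwarz inequality and \eqref{e:Y.moments} now bound the left side of \eqref{e:fourth} by
\[
16\cdot9\cdot384\cdot6^4\cdot(6p^{-10})^{1/2}\le2\cdot10^8p^{-5}\,.\qedhere
\]
\end{proof}

\subsection{Increments for one and two replicas}\label{ss:increments}
Write $R\equiv(\sigma,\sigma')$ for the \textbf{overlap}. For a probability measure $\nu$ on pairs $(\sigma,\sigma')$, let
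\[
V(\nu)\equiv\nu\big((R-q)^2\big)\,.
\]

\begin{ppn}\label{p:one}
Let $\mu$ be a finitely supported probability measure on the unit sphere of $\R^N$, with mean $\bmag$, and let $\rho\equiv\|\bmag\|^2$.
\begin{enumerate}
\item[(a)] If $\nu$ has both marginals equal to $\mu$, and $V(\mu^{\otimes2})\le V(\nu)$, then
\[
\E\log\nu\big(\Theta(\sigma)\Theta(\sigma')\big)\le2\ell(q)+r\big(\nu(R)-2\rho+q\big)+7BV(\nu)\,.
\]
\item[(b)] We have
\[
\E\log\mu(\Theta)\ge\ell(q)-\frac r2(\rho-q)-\frac{13B}\epsilon V(\mu^{\otimes2})\,.
\]
\end{enumerate}
\end{ppn}

\begin{proof}
In case (b) set $\nu=\mu^{\otimes2}$, and in both cases write $V\equiv V(\nu)$. By Jensen's inequality,
\[
(\rho-q)^2\le\mu\Big(\big((\sigma,\bmag)-q\big)^2\Big)\le V(\mu^{\otimes2})\le V\,.
\]
Since $(\sigma,\bmag)$ has mean $\rho$ under $\mu$, the variables \eqref{e:xyz} satisfy
\begin{equation}\label{e:xyz.moments}
\nu(x)=\nu(y)=0\,,\qquad\nu(x^2)=\nu(y^2)\le V\,,\qquad\nu(z)=\nu(R)-\rho\,,\qquad\nu(z^2)\le4V\,.
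\end{equation}

Suppose first that $\rho>1/100$. As $q\le10^{-7}$, we then have $BV\ge9A$. In (a), the left side is nonpositive and the right side is at least $-6A+7BV>0$. In (b), the left side is at least $\log\epsilon\ge-1/\epsilon$ and the right side is at most $-13BV/\epsilon$. So both claims hold.

Now let $\rho\le1/100$, and write $Y\equiv Y_\rho((\bg,\bmag))$, so that $\E\log Y=\ell(\rho)$. Lemma~\ref{l:ell} gives
\begin{equation}\label{e:recenter}
\Big|\ell(\rho)-\ell(q)+\frac r2(\rho-q)\Big|\le AV\,,\qquad
\big|(\bar r(\rho)-r)\,\nu(z)\big|\le2AV\,.
\end{equation}
Let $T_2\equiv\nu(\Theta(\sigma)\Theta(\sigma'))/Y^2$. Averaging \eqref{e:kernel} over $\nu$ and using \eqref{e:xyz.moments},
\begin{equation}\label{e:T2}
\big|\E T_2-1-\bar r(\rho)\,\nu(z)\big|\le6BV\,.
\end{equation}
Since $\log T_2\le T_2-1$, the left side of (a) is at most $2\ell(\rho)+\bar r(\rho)\nu(z)+6BV$. Claim (a) follows from \eqref{e:recenter}.

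For (b), let $T\equiv\mu(\Theta)/Y$, and note $T\ge\epsilon$. Here $T^2=T_2$ and $\nu(z)=0$, so $|\E T^2-1|\le6BV$ by \eqref{e:T2}. To find $\E T$, adjoin a unit vector $\be$ orthogonal to $\R^N$, and apply Lemma~\ref{l:kernel} with $\sigma'=\bmag+(1-\rho)^{1/2}\be$. For this choice $y=0$ and $z=x$, and integrating out $(\bg,\be)$ shows $\cK(\sigma,\sigma')=\E[\Theta(\sigma)/Y]$. Averaging over $\mu$ gives $|\E T-1|\le2BV$, and therefore $\E(T-1)^2\le10BV$. Finally,
\[
\log T\ge1-\frac1T=(T-1)-\frac{(T-1)^2}T\ge(T-1)-\frac{(T-1)^2}\epsilon\,.
\]
So $\E\log\mu(\Theta)\ge\ell(\rho)-12BV/\epsilon$, and (b) follows from \eqref{e:recenter}.
\end{proof}

\section{Interpolation with coupled replicas}\label{s:interp}

This section proves Theorem~\ref{t:soft}. We define and differentiate the interpolating free energies in \S\ref{ss:path}, bound the coupled one in \S\ref{ss:coupled}, and conclude in \S\ref{ss:gronwall}. From now on we identify $J\in\cube$ with the unit vector $\sigma=J/N^{1/2}$.

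\subsection{The interpolating model}\label{ss:path}
For $0\le s\le\alpha$, let $\Pi_s$ be a Poisson variable of mean $Ns$, and $\bh$ a standard gaussian vector in $\R^N$, independent of each other and of the patterns. Define the weights
\[
\omega_s(J)\equiv\exp\Big\{[(\alpha-s)r]^{1/2}(\bh,J)\Big\}\prod_{a\le\Pi_s}U\big((\bg^a,\sigma)\big)\,,
\]
and the free energies
\[
\Phi(s)\equiv\frac1N\E\log\sum_J\omega_s(J)\,,\qquad
\Phi_2(s,\lambda)\equiv\frac1N\E\log\sum_{J,J'}\omega_s(J)\omega_s(J')\,e^{\lambda N(R-q)^2}\,.
\]
Let $\mu_s$ and $\nu_{s,\lambda}$ be the random probability measures proportional to the two summands. The measure $\nu_{s,\lambda}$ is symmetric, so its two marginals agree. At $s=0$ the spins are independent, in a field of variance $\alpha r=\psi$. Thus $\Phi(0)=\E\log2\Ch(\psi^{1/2}Z)$, and
\begin{equation}\label{e:slope}
\RS(\alpha;U)=\Phi(0)+\alpha\gamma\,,\qquad\gamma\equiv\ell(q)-\frac{r(1-q)}2\,.
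\end{equation}

The parameter $s$ enters through the number of patterns and through the field. For a sequence $\phi$ with bounded increments, and for finitely many vectors $v$ with fixed weights $c_v>0$, we have
\[
\frac d{ds}\E\phi(\Pi_s)=N\,\E\big[\phi(\Pi_s+1)-\phi(\Pi_s)\big]\,,\qquad
\frac d{dt}\E\log\sum_vc_ve^{t^{1/2}(\bh,v)}=\frac12\E\Big[\big\langle\|v\|^2\big\rangle-\|\langle v\rangle\|^2\Big]\,,
\]
where $\langle\cdot\rangle$ is the average with weights proportional to the summands. The first identity comes from differentiating the Poisson weights, and the second from \eqref{e:ibp}. We apply them with $v=J$ and with $v=J+J'$. One pattern changes either logarithm by at most $2\log(1/\epsilon)$, and the derivatives in $t$ and $\lambda$ are bounded uniformly in the number of patterns. So $\Phi$ and $\Phi_2$ are continuously differentiable, with
\begin{align}
\Phi'(s)&=\E\Big[\log\mu_s(\Theta)-\frac r2\big(1-\|\mu_s(\sigma)\|^2\big)\Big]\,,\label{e:dPhi}\\
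\partial_s\Phi_2(s,\lambda)&=\E\Big[\log\nu_{s,\lambda}\big(\Theta(\sigma)\Theta(\sigma')\big)
-r\big(1+\nu_{s,\lambda}(R)-2\|\nu_{s,\lambda}(\sigma)\|^2\big)\Big]\,,\label{e:dPhi2}\\
\partial_\lambda\Phi_2(s,\lambda)&=\E V(\nu_{s,\lambda})\,.\label{e:dlambda}
\end{align}
Here $\Theta$ is built from a new pattern $\bg$, independent of everything else.

\subsection{Bound on the coupled free energy}\label{ss:coupled}
The next lemma verifies the hypothesis of Proposition~\ref{p:one}(a).

\begin{lem}[decoupling]\label{l:decouple}
Let $\lambda>0$, and let $\mu$ be the marginal of $\nu\equiv\nu_{s,\lambda}$. Then $V(\mu^{\otimes2})\le V(\nu)$.
\end{lem}

\begin{proof}
All the weights are positive, and $\log(\nu/\mu^{\otimes2})=\lambda N(R-q)^2+b(J)+b(J')$ for some function $b$. Since $\nu$ and $\mu^{\otimes2}$ have the same marginals, they give the same mean to $b(J)+b(J')$. Hence
\[
\lambda N\Big(V(\nu)-V(\mu^{\otimes2})\Big)
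=\sum_{J,J'}\Big(\nu(J,J')-\mu(J)\mu(J')\Big)\log\frac{\nu(J,J')}{\mu(J)\mu(J')}\,,
\]
and each term on the right is nonnegative.
\end{proof}

\begin{ppn}\label{p:coupled}
Let $\lambda(s)\equiv1/4-7Bs$. For all $0\le s\le\alpha$ we have $\lambda(s)\ge1/8$ and
\[
\Phi_2(s,\lambda(s))\le2\big(\Phi(0)+s\gamma\big)+\frac1N\,.
\]
\end{ppn}

\begin{proof}
The bound on $\lambda(s)$ holds because $\alpha B\le1/100$. By Lemma~\ref{l:decouple}, we may apply Proposition~\ref{p:one}(a) to each realization of $\nu_{s,\lambda}$ in \eqref{e:dPhi2}. The terms $\nu_{s,\lambda}(R)$ and $\|\nu_{s,\lambda}(\sigma)\|^2$ cancel, and by \eqref{e:dlambda} what remains is
\[
\partial_s\Phi_2\le2\gamma+7B\,\partial_\lambda\Phi_2\qquad(\lambda>0)\,.
\]
So $s\mapsto\Phi_2(s,\lambda(s))$ has derivative at most $2\gamma$, and it suffices to treat $s=0$.

Under the averaged measure $\E\mu_0^{\otimes2}$, the products $J_iJ_i'$ are independent signs with mean $\bar q(\psi)=q$. Hoeffding's lemma therefore gives $\E\mu_0^{\otimes2}(\exp\{tN^{1/2}(R-q)\})\le\exp(t^2/2)$ for all real $t$. Take $t=\xi/2^{1/2}$ and average over $\xi$ to get
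\[
\E\mu_0^{\otimes2}\Big(e^{N(R-q)^2/4}\Big)\le\E e^{\xi^2/4}=2^{1/2}\,.
\]
By Jensen's inequality, $\Phi_2(0,1/4)-2\Phi(0)\le N^{-1}\log2^{1/2}\le1/N$.
\end{proof}

\subsection{Conclusion in the bounded case}\label{ss:gronwall}

\begin{proof}[Proof of Theorem~\ref{t:soft}]
Let
\[
D(s)\equiv2\big(\Phi(0)+s\gamma-\Phi(s)\big)+\frac1N\,.
\]
By Jensen's inequality, $\Phi_2(s,\lambda)\ge2\Phi(s)+\lambda\,\E V(\mu_s^{\otimes2})$. So Proposition~\ref{p:coupled} gives
\[
0\le\E V(\mu_s^{\otimes2})\le8D(s)\,.
\]
On the other hand, substituting Proposition~\ref{p:one}(b) into \eqref{e:dPhi} gives $\Phi'(s)\ge\gamma-13B\epsilon^{-1}\E V(\mu_s^{\otimes2})$. Together these imply $D'\le208B\epsilon^{-1}D$. Since $D(0)=1/N$ and $\alpha B\le1/100$, Gronwall's inequality yields $0\le D(\alpha)\le e^{3/\epsilon}/N$. By \eqref{e:slope}, this shows that $\Phi(\alpha)\to\RS(\alpha;U)$.

At $s=\alpha$ there is no field, and we have the model \eqref{e:Z} with $\Pi_\alpha$ patterns in place of $M$. Adding, deleting, or replacing one pattern changes $\log\bZ(U)$ by at most $\log(1/\epsilon)$. Hence
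\[
\big|\E\log\bZ(U)-N\Phi(\alpha)\big|\le\log(1/\epsilon)\,\E|M-\Pi_\alpha|=o(N)\,.
\]
For the same reason, $\log\bZ(U)$ has variance at most $M\log(1/\epsilon)^2$, by the Efron--Stein inequality. The theorem follows.
\end{proof}

\section{Removing the lower bound on the activation}\label{s:unbdd}

We now allow any $U$ satisfying Assumption~\ref{a:U}. In \S\ref{ss:tail} we show that one more pattern is unlikely to remove most of the mass of a well-spread measure on the cube. In \S\ref{ss:conclusion} we deduce Proposition~\ref{p:compare} and the main theorem. Recall that $\tau=1/800$. The letter $C$ denotes constants depending only on $p$.

\subsection{A lower tail bound}\label{ss:tail}

\begin{lem}\label{l:tail}
Let $\mu$ be a probability measure on $\cube$ with $\mu(J)\le e^{N\tau}2^{-N}$ for all $J$. Then, for all integers $1\le n\le N\tau$,
\[
\P\bigg(\mu(\Theta)\le\frac1n\bigg)\le\frac C{n^4}\,.
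\]
\end{lem}

\begin{proof}
Sample $\sigma^1,\ldots,\sigma^n$ independently from $\mu$, and independently of $\bg$. Let $\mathcal S\equiv\sum_{i\le n}\Theta(\sigma^i)$. Given any $\bg$ with $\mu(\Theta)\le1/n$, Markov's inequality shows that $\mathcal S\le2$ with probability at least $1/2$. So it suffices to prove $\P(\mathcal S\le2)\le C/n^4$.

\smallskip\noindent\emph{Step 1: each sample is nearly orthogonal to the span of the previous ones.}
Let $P$ be an orthogonal projection of rank at most $n$. Using $\Ch t\le e^{t^2/2}$,
\[
\frac1{2^N}\sum_Je^{\|PJ\|^2/4}
=\frac1{2^N}\sum_J\E\,e^{(P\bg,J)/2^{1/2}}
\le\E\,e^{\|P\bg\|^2/4}\le2^{n/2}\,.
\]
By Markov's inequality and the hypothesis on $\mu$,
\[
\mu\bigg(\|P\sigma\|^2>\frac1{100}\bigg)\le e^{N\tau}\,2^{n/2}\,e^{-N/400}=2^{n/2}e^{-N\tau}\le e^{-n/2}\,.
\]
Let $P_i$ be the orthogonal projection onto the span of $\sigma^1,\ldots,\sigma^{i-1}$, and let $\rho_i\equiv\|P_i\sigma^i\|^2$. It follows that, outside an event of probability at most $ne^{-n/2}$, we have $\rho_i\le1/100$ for all $i\le n$.

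\smallskip\noindent\emph{Step 2: exposing the samples in order.}
Fix $\sigma^1,\ldots,\sigma^n$ with all $\rho_i\le1/100$, and let $\mathcal F_i$ be generated by $(\bg,\sigma^1),\ldots,(\bg,\sigma^i)$. The variable $(\bg,P_i\sigma^i)$ is $\mathcal F_{i-1}$-measurable, with variance $\rho_i$. The remainder $(\bg,\sigma^i-P_i\sigma^i)$ is independent of $\mathcal F_{i-1}$, with variance $1-\rho_i$. Therefore
\[
y_i\equiv\E\big[\Theta(\sigma^i)\,\big|\,\mathcal F_{i-1}\big]=Y_{\rho_i}\big((\bg,P_i\sigma^i)\big)\,,
\]
and $\E[y_i^{-8}]\le6p^{-10}$ by \eqref{e:Y.moments}. Let $\mathcal Y\equiv\sum_{i\le n}y_i$. By convexity $\E[(\mathcal Y/n)^{-8}]\le6p^{-10}$, so
\[
\P\big(\mathcal Y\le n^{1/2}\big)\le6p^{-10}n^{-4}\,.
\]
Since $e^{-t}\le1-t/2$ on $[0,1]$, we also have $\E[e^{-\Theta(\sigma^i)}\,|\,\mathcal F_{i-1}]\le e^{-y_i/2}$. Iterating gives $\E\exp(\mathcal Y/2-\mathcal S)\le1$, and hence
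\[
\P\big(\mathcal S\le2,\ \mathcal Y>n^{1/2}\big)\le\exp\big(2-n^{1/2}/2\big)\,.
\]
Adding these two bounds to the one from Step 1 gives $\P(\mathcal S\le2)\le C/n^4$.
\end{proof}

\subsection{Comparison of activations and proof of the main theorem}\label{ss:conclusion}

\begin{proof}[Proof of Proposition~\ref{p:compare}]
Let $W_k$ be $2^{-N}$ times the partition function in which the first $k$ patterns have activation $U_\epsilon$ and the other $M-k$ have activation $U$. Then $W_0=\bZ(U)/2^N$ and $W_M=\bZ(U_\epsilon)/2^N$. The increments
\[
\delta_k\equiv\log_{N\tau}W_k-\log_{N\tau}W_{k-1}
\]
lie in $[0,N\tau]$. Since $M\le N$, it suffices to show $\E\delta_k\le C(\epsilon+N^{-3})$.

Condition on all the patterns except $\bg\equiv\bg^k$. Let $W$ be obtained from $W_k$ by omitting the $k$-th factor, so that $W_{k-1}\le W_k\le W$. If $W\le e^{-N\tau}$, then $\delta_k=0$. Otherwise, the Gibbs measure $\mu$ associated with $W$ satisfies the hypothesis of Lemma~\ref{l:tail}, because $\mu(J)\le2^{-N}/W$. With $X\equiv\mu(\Theta)$ we have $W_{k-1}=WX$ and $W_k\le W(X+\epsilon)$. Thus $\delta_k\le\min\{N\tau,\epsilon/X\}$. Taking $n_0\equiv\lfloor N\tau\rfloor$ and applying Lemma~\ref{l:tail},
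\[
\E\min\bigg\{N\tau,\frac\epsilon X\bigg\}
\le N\tau\,\P\bigg(X\le\frac1{n_0}\bigg)+\epsilon\bigg[1+\sum_{n=1}^{n_0}\P\bigg(X\le\frac1n\bigg)\bigg]
\le C\bigg(\frac1{N^3}+\epsilon\bigg)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:fp}, both $\RS(\alpha;U)-\log2$ and $\RS(\alpha;U_\epsilon)-\log2$ are strictly larger than $-\tau$. So Theorem~\ref{t:soft} implies that $N^{-1}\log_{N\tau}(\bZ(U_\epsilon)/2^N)$ converges to $\RS(\alpha;U_\epsilon)-\log2$ in probability. It also converges in $L^1$, since it takes values in $[-\tau,0]$. Combining this with Proposition~\ref{p:compare},
\[
\limsup_{N\to\infty}\E\bigg|\frac1N\log_{N\tau}\frac{\bZ(U)}{2^N}-\Big(\RS(\alpha;U)-\log2\Big)\bigg|
\le C\epsilon+\big|\RS(\alpha;U_\epsilon)-\RS(\alpha;U)\big|\,.
\]
By Proposition~\ref{p:cont} the right side tends to zero with $\epsilon$, so the left side is zero. Since the limit $\RS(\alpha;U)-\log2$ exceeds $-\tau$, we have $\log_{N\tau}(\bZ(U)/2^N)=\log\bZ(U)-N\log2$ with probability tending to one. This proves the theorem.
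\end{proof}

\end{document}
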